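\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{theorem*}{Result}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Qs}{{\mathfrak s}}
\newcommand{\Qr}{{\mathfrak r}}

\begin{document}
\title[Equality of skew Schur $Q$-functions]{A sign argument for equality of ordinary skew Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barekat and van Willigenburg that the skew Schur $Q$-function of a composition of transpositions is unchanged when its factors are independently transposed or rotated. The main step shows that a signed difference of two such functions takes one value on all ribbons of a given size, and that this value is its own negative. We need neither a determinant formula nor a presentation of the algebra of Schur $Q$-functions, and the only result we quote is that skew Schur $Q$-functions are symmetric.
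\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Different skew diagrams can have the same skew Schur function, and many such coincidences are explained by factoring a diagram and rotating some of its factors \cite{BTvW, McNvW, RSvW}. Less is known for skew Schur $Q$-functions. Salmasian \cite{Sal} determined which of them are equal to a Schur $Q$-function, and Gillespie and Salois \cite{GS} distinguished several families of them indexed by near-ribbons. Barekat and van Willigenburg \cite{BvW} found a large supply of equalities by means of an operation $\bullet$, called \emph{composition of transpositions}, which has since been applied to positivity in the power sum basis \cite{CHN}. Writing $\Qs_D$ for the skew Schur $Q$-function of an ordinary skew diagram $D$, and $^t$ and $^\circ$ for transposition and antipodal rotation, their main theorem \cite[Theorem 4.10]{BvW} is the following.

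\begin{theorem*}
Let $\alpha_1,\ldots,\alpha_m$ be ribbons and let $D$ be a skew diagram. If $\beta_i\in\{\alpha_i,\alpha_i^t,\alpha_i^\circ,(\alpha_i^t)^\circ\}$ for each $i$, and $E\in\{D,D^t,D^\circ,(D^t)^\circ\}$, then
$$\Qs_{\alpha_1\bullet\cdots\bullet\alpha_m\bullet D}=\Qs_{\beta_1\bullet\cdots\bullet\beta_m\bullet E}.$$
\end{theorem*}

The proof in \cite{BvW}, which is the only one we know of, has two stages. The case $m=1$ is obtained from a nested induction with four parity cases, together with a Jacobi-Trudi style determinant \cite[Propositions 4.1 and 4.3]{BvW}. The general case is then proved for ribbons and carried over to arbitrary $D$ by a substitution map \cite[Proposition 4.8]{BvW}. That this map is well defined rests on a determination of all relations among ribbon Schur $Q$-functions \cite[Theorems 3.8 and 3.9]{BvW}.

In this paper we replace each stage by one short induction. For the first we let $g$ be any of the four symmetries and consider
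$$(-1)^{\ell(\alpha)}\left(\Qs_{\alpha\bullet D}-\Qs_{\alpha\bullet D^g}\right),$$
where $\ell(\alpha)$ counts the rows of $\alpha$. This quantity is the same for all ribbons $\alpha$ of a given size, and a symmetry of $\alpha$ changes its sign, so it is zero. No determinant or inner induction is needed, and transposition and rotation are treated together. For the second stage we regard $\alpha_m\bullet D$ as a single skew diagram, which removes the need for the substitution map and the relations behind it.

The paper is arranged as follows. Section~\ref{sec:diagrams} defines $\bullet$ and gives the rules for computing with it. In Section~\ref{sec:schurq} we derive from tableaux the classical identities that we use. The two inductions are Proposition~\ref{prop:key} and Theorem~\ref{the:main} in Section~\ref{sec:equality}, and in Section~\ref{sec:ribbons} we specialize to ribbons and work through an example.

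\section*{Acknowledgements}
The statements proved here are known, and our contribution is the argument of Section~\ref{sec:equality}. It keeps three ideas from the proofs of \cite[Proposition 4.3 and Theorem 4.10]{BvW}: inducting on the size of $\alpha$ with the multiplication rule, closing that induction according to the parity of the size, and altering one factor by applying a symmetry to a whole tail of the product. The sign $(-1)^{\ell(\alpha)}$ is familiar from the expansion of ribbon Schur functions in complete symmetric functions \cite[Proposition 2.1]{BTvW}, and a similar parity phenomenon appears in the $ce$-index of an Eulerian poset \cite{BH, Sta}.

\section{Diagrams}\label{sec:diagrams}
For partitions $\mu\subseteq\lambda$, the \emph{skew diagram} $\lambda/\mu$ consists of the cells $(i,j)$ with $\mu_i<j\leq\lambda_i$, where the row index $i$ increases downwards and the column index $j$ increases to the right. Our skew diagrams are non-empty and are considered up to translation. They need not be connected. A \emph{ribbon} is an edgewise connected skew diagram containing no $2\times2$ square. We name a ribbon $\alpha$ by listing its row lengths from the top, and write $|\alpha|$ for its number of cells and $\ell(\alpha)$ for its number of rows.

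\subsection{Operations on diagrams}
The \emph{transpose} $D^t$ of a skew diagram $D$ is its reflection in the main diagonal, and the \emph{antipodal rotation} $D^\circ$ is its image under a half turn. These commuting involutions generate a group $G$ of order four in which every element is its own inverse. We write $D^g$ for the image of $D$ under $g\in G$, and $D^{[j]}$ for the result of transposing $D$ a total of $j$ times.

Every skew diagram has a \emph{northeast cell}, lying in its top row and rightmost column, and a \emph{southwest cell}, lying in its bottom row and leftmost column. Given skew diagrams $A$ and $B$, placing the southwest cell of $A$ immediately above the northeast cell of $B$ gives the \emph{concatenation} $A\cdot B$. Placing it immediately to the right instead gives the \emph{near concatenation} $A\odot B$. In either case these two cells are the only pair, one from $A$ and one from $B$, that share an edge.

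We call $\cdot$ and $\odot$ \emph{joins}. We use $\star$ for either one, and $\bar\star$ for the other. Since $A\star B$ has the northeast cell of $A$ and the southwest cell of $B$, a string of joins needs no parentheses. Both $^t$ and $^\circ$ exchange northeast and southwest cells, while only $^t$ exchanges rows and columns. Hence
\begin{equation}\label{eq:joins}
(A\star B)^t=B^t\mathbin{\bar\star}A^t,\qquad (A\star B)^\circ=B^\circ\star A^\circ.
\end{equation}

Reading cells from northeast to southwest identifies the ribbons with $n$ cells with the $2^{n-1}$ strings
$$\alpha=\square\star_1\square\star_2\cdots\star_{n-1}\square,$$
where $\square$ is a single cell. Exactly $\ell(\alpha)-1$ of these joins are concatenations, so \eqref{eq:joins} gives
\begin{equation}\label{eq:length}
\ell(\alpha^t)=n+1-\ell(\alpha),\qquad \ell(\alpha^\circ)=\ell(\alpha).
\end{equation}
The \emph{composition of transpositions} \cite{BvW} of this ribbon $\alpha$ with a skew diagram $D$ is
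\begin{equation}\label{eq:bullet}
\alpha\bullet D=D^{[0]}\star_1D^{[1]}\star_2\cdots\star_{n-1}D^{[n-1]}.
\end{equation}
Its \emph{blocks} $D^{[j]}$ are alternately $D$ and $D^t$. If $D$ is a ribbon then so is $\alpha\bullet D$.

\begin{example}\label{ex:bullet}
We have $3\bullet3=3\odot111\odot3=414$ and $3\bullet111=111\odot3\odot111=11511$. With the three blocks lettered $a,b,c$, these ribbons are
$$\begin{matrix}
&&&b&a&a&a\\
&&&b\\
c&c&c&b
\end{matrix}
\qquad\mbox{and}\qquad
\begin{matrix}
&&&&a\\
&&&&a\\
c&b&b&b&a\\
c\\
c
\end{matrix}\ .$$
\end{example}

\subsection{\texorpdfstring{Basic properties of $\bullet$}{Basic properties of bullet}}
The following rules all appear in \cite{BvW}. We include a proof, in which associativity is deduced from the other rules.

\begin{proposition}\label{prop:rules}
If $\alpha,\beta$ are ribbons, $|\alpha|=n$, and $D$ is a skew diagram, then
\begin{gather}
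(\alpha\star\beta)\bullet D=(\alpha\bullet D)\star(\beta\bullet D^{[n]}),\label{eq:split}\\
(\alpha\bullet D)^t=\alpha^t\bullet D^{[n]},\qquad(\alpha\bullet D)^\circ=\alpha^\circ\bullet(D^\circ)^{[n-1]},\label{eq:sym}\\
(\alpha\bullet\beta)\bullet D=\alpha\bullet(\beta\bullet D).\label{eq:assoc}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{eq:split}, cut the string defining $(\alpha\star\beta)\bullet D$ after its first $n$ blocks.

For \eqref{eq:sym}, apply \eqref{eq:joins} to \eqref{eq:bullet}. The joins become those of $\alpha^t$, respectively $\alpha^\circ$. Consecutive blocks remain transposes of each other, and the first block is now the image of $D^{[n-1]}$.

For \eqref{eq:assoc}, let $k=|\beta|$. By repeated use of \eqref{eq:split}, the left side consists of the diagrams $\beta^{[j]}\bullet D^{[jk]}$ for $j=0,\ldots,n-1$, linked by the joins of $\alpha$. Applying \eqref{eq:sym} $j$ times gives $\beta^{[j]}\bullet D^{[jk]}=(\beta\bullet D)^{[j]}$, so this is the right side.
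\end{proof}

\section{\texorpdfstring{Skew Schur $Q$-functions}{Skew Schur Q-functions}}\label{sec:schurq}
A \emph{tableau} of shape $D$ is a filling of the skew diagram $D$ with letters from $1'<1<2'<2<\cdots$ such that
\begin{enumerate}
\item[(R)] if $a$ is immediately left of $b$, then $a<b$, or $a=b$ is unprimed;
\item[(C)] if $b$ is immediately above $a$, then $b<a$, or $a=b$ is primed.
\end{enumerate}
Equivalently, rows and columns weakly increase, no primed letter repeats in a row, and no unprimed letter repeats in a column. The \emph{ordinary skew Schur $Q$-function} of $D$ is
$$\Qs_D=\sum_Tx^T\in\mathbb{Z}[[x_1,x_2,\ldots]],$$
where $T$ runs over the tableaux of shape $D$, and $x^T$ has one factor $x_i$ for each entry $i$ or $i'$. This is the skew Schur $Q$-function whose shifted skew diagram is a translate of $D$. We use the standard fact that it is symmetric in $x_1,x_2,\ldots$ \cite[Section III.8]{MacD}.

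The next two identities are classical. In \cite[Proposition 3.3]{BvW} they are deduced from identities for skew Schur functions, and here we check them directly by the usual tableau arguments.

\begin{proposition}\label{prop:classical}
For skew diagrams $A,B,D$ and $g\in G$ we have
\begin{gather}
\Qs_A\Qs_B=\Qs_{A\cdot B}+\Qs_{A\odot B},\label{eq:mult}\\
\Qs_{D^g}=\Qs_D.\label{eq:inv}
\end{gather}
\end{proposition}

\begin{proof}
Take a tableau of shape $A$ with southwest entry $b$, and one of shape $B$ with northeast entry $a$. They form a tableau of shape $A\odot B$ precisely when $a,b$ satisfy the conclusion of (R), and one of shape $A\cdot B$ precisely when they satisfy the conclusion of (C). Exactly one of these holds, which proves \eqref{eq:mult}.

Now let $U$ be a filling of $D$ by positive integers with weakly increasing rows and columns, and let $e(U)$ be the number of pairs of edge-adjacent cells with equal entries. Adding primes to $U$ gives a tableau if and only if the right entry of each such horizontal pair is unprimed and the upper entry of each such vertical pair is primed. A cell is subject to both demands exactly when it is the top right cell of a $2\times2$ square on which $U$ is constant. If there is no such square, then $e(U)$ cells are forced and the rest are free. Thus, if $D$ has $d$ cells,
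$$\Qs_D=\sum_U2^{d-e(U)}x^U,$$
summed over the fillings $U$ with no constant $2\times2$ square. Transposing each $U$ gives $\Qs_{D^t}=\Qs_D$. If we restrict to entries at most $N$, then rotating $U$ and replacing each entry $i$ by $N+1-i$ gives $\Qs_{D^\circ}(x_1,\ldots,x_N)=\Qs_D(x_N,\ldots,x_1)$. Since $\Qs_D$ is symmetric and $N$ is arbitrary, $\Qs_{D^\circ}=\Qs_D$, and \eqref{eq:inv} follows.
\end{proof}

\section{\texorpdfstring{Equality of ordinary skew Schur $Q$-functions}{Equality of ordinary skew Schur Q-functions}}\label{sec:equality}
We first show that a symmetry may be applied to the last factor alone.

\begin{proposition}\label{prop:key}
For every ribbon $\alpha$, skew diagram $D$ and $g\in G$ we have $\Qs_{\alpha\bullet D}=\Qs_{\alpha\bullet D^g}$.
\end{proposition}

\begin{proof}
Fix $g$ and $n\geq1$, and assume the claim for all ribbons with fewer than $n$ cells and all skew diagrams. Given $D$, define a function on the ribbons with $n$ cells by
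$$f(\alpha)=(-1)^{\ell(\alpha)}\left(\Qs_{\alpha\bullet D}-\Qs_{\alpha\bullet D^g}\right).$$

We claim that $f$ is constant. Two ribbons that differ in just one join have the form $\beta\cdot\gamma$ and $\beta\odot\gamma$. With $k=|\beta|$, equations \eqref{eq:split} and \eqref{eq:mult} give
$$\Qs_{(\beta\cdot\gamma)\bullet D}+\Qs_{(\beta\odot\gamma)\bullet D}=\Qs_{\beta\bullet D}\,\Qs_{\gamma\bullet D^{[k]}}.$$
Subtract the same equation with $D^g$ in place of $D$. The right sides cancel by the induction hypothesis, as $(D^g)^{[k]}=(D^{[k]})^g$. Since $\ell(\beta\cdot\gamma)=\ell(\beta\odot\gamma)+1$, what remains is $f(\beta\cdot\gamma)=f(\beta\odot\gamma)$. We can pass between any two ribbons with $n$ cells by changing one join at a time, so the claim holds.

Next we show that $f$ also takes the value $-f(\alpha)$.

\emph{Case 1: $n$ is odd.} By \eqref{eq:sym} we have $(\alpha\bullet A)^g=\alpha^g\bullet A^g$ for every skew diagram $A$. Hence, by \eqref{eq:inv}, replacing $\alpha$ by $\alpha^g$ exchanges $\Qs_{\alpha\bullet D}$ and $\Qs_{\alpha\bullet D^g}$. It preserves $(-1)^{\ell(\alpha)}$ by \eqref{eq:length}, so $f(\alpha^g)=-f(\alpha)$.

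\emph{Case 2: $n$ is even.} By \eqref{eq:sym} we have $(\alpha\bullet A)^t=\alpha^t\bullet A$ for every skew diagram $A$. Hence, by \eqref{eq:inv}, replacing $\alpha$ by $\alpha^t$ preserves both $\Qs_{\alpha\bullet D}$ and $\Qs_{\alpha\bullet D^g}$. It negates $(-1)^{\ell(\alpha)}$ by \eqref{eq:length}, so $f(\alpha^t)=-f(\alpha)$.

In both cases the constant value of $f$ is its own negative, and so $f=0$.
\end{proof}

The theorem of Barekat and van Willigenburg now follows.

\begin{theorem}\label{the:main}
Let $\alpha_1,\ldots,\alpha_m$ be ribbons and let $D$ be a skew diagram. If $\beta_i\in\{\alpha_i,\alpha_i^t,\alpha_i^\circ,(\alpha_i^t)^\circ\}$ for each $i$, and $E\in\{D,D^t,D^\circ,(D^t)^\circ\}$, then
$$\Qs_{\alpha_1\bullet\cdots\bullet\alpha_m\bullet D}=\Qs_{\beta_1\bullet\cdots\bullet\beta_m\bullet E}.$$
\end{theorem}

\begin{proof}
By \eqref{eq:assoc} we may bracket the products as we wish. We induct on $m$, the case $m=0$ being \eqref{eq:inv}. For $m\geq1$, choose $g\in G$ with $\beta_m=\alpha_m^g$. By \eqref{eq:sym} there is some $h\in G$ with $(\alpha_m\bullet D)^g=\beta_m\bullet D^h$. Then
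\begin{align*}
\Qs_{\alpha_1\bullet\cdots\bullet\alpha_{m-1}\bullet(\alpha_m\bullet D)}
&=\Qs_{\beta_1\bullet\cdots\bullet\beta_{m-1}\bullet(\alpha_m\bullet D)^g}\\
&=\Qs_{(\beta_1\bullet\cdots\bullet\beta_m)\bullet D^h}\\
&=\Qs_{(\beta_1\bullet\cdots\bullet\beta_m)\bullet E}.
\end{align*}
The first equality is the induction hypothesis for the skew diagram $\alpha_m\bullet D$, and the second is the choice of $h$. The third is Proposition~\ref{prop:key} for the ribbon $\beta_1\bullet\cdots\bullet\beta_m$, since $D^h$ and $E$ lie in the same orbit of $G$.
\end{proof}

\section{\texorpdfstring{Ribbon Schur $Q$-functions}{Ribbon Schur Q-functions}}\label{sec:ribbons}
When $\alpha$ is a ribbon, $\Qs_\alpha$ is called a \emph{ribbon Schur $Q$-function} and is written $\Qr_\alpha$. Taking $D=\square$ in Theorem~\ref{the:main} gives the form of the theorem stated in \cite[Section 5]{BvW}.

\begin{corollary}
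If $\alpha_1,\ldots,\alpha_m$ are ribbons and $g_1,\ldots,g_m\in G$, then
$$\Qr_{\alpha_1\bullet\cdots\bullet\alpha_m}=\Qr_{\alpha_1^{g_1}\bullet\cdots\bullet\alpha_m^{g_m}}.$$
\end{corollary}

We end by following the proof of Proposition~\ref{prop:key} in a small case.

\begin{example}
The ribbons $3\bullet3=414$ and $3\bullet111=11511$ of Example~\ref{ex:bullet} lie in different orbits of $G$, so \eqref{eq:inv} does not compare them. Take $D=3$ and $g=t$, and move $\alpha$ from $3$ to $21$ to $111$, changing one join at each step. The two steps give
\begin{align*}
\Qr_{414}+\Qr_{4113}&=\Qr_{411}\Qr_3=\Qr_{114}\Qr_{111}=\Qr_{11511}+\Qr_{114111},\\
\Qr_{4113}+\Qr_{31113}&=\Qr_3\Qr_{1113}=\Qr_{111}\Qr_{3111}=\Qr_{114111}+\Qr_{1113111}.
\end{align*}
Subtracting and rearranging, we obtain
$$\Qr_{414}-\Qr_{11511}=\Qr_{31113}-\Qr_{1113111},$$
which says that $f(3)=f(111)$. However, $(31113)^t=11511$ and $(1113111)^t=414$, so the right side is the negative of the left. Therefore $\Qr_{414}=\Qr_{11511}$.
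\end{example}

\end{document}
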